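\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Zhe}{\mathalpha}{cyrletters}{17}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
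\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Separable algebras and function fields of torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A torsor under a reductive group can be used to twist any separable
algebra on which the group acts.
Ballard, Duncan, Lamarche and McFaddin proved that the torsors leaving
every such algebra unchanged are those that lift to a coflasque
resolution, and that these are also the common zeros of the normalized
degree two invariants with coefficients in special tori.

We give a short proof of their theorem over an arbitrary field.
It requires no classification of invariants.
A torsor becomes trivial over its own function field, and one exact
sequence of units and divisors shows that, when the group is coflasque,
no nonzero Brauer class does.
\end{abstract}

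\maketitle

\section{Introduction}
\label{sec:intro}

A smooth conic over a field $k$ is isomorphic to the projective line
exactly when its quaternion algebra is split.
Both the conic and the algebra arise by twisting with a single
$\PGL_2$-torsor, so this says that the action of $\PGL_2$ on $M_2(k)$
detects every nontrivial torsor.
Work of Blunk~\cite{Blunk} on sextic del Pezzo surfaces, and of
Duncan~\cite{Duncan} on toric varieties, shows that the same idea
reaches further if one allows \emph{separable algebras}, that is, finite
products of central simple algebras over finite separable extensions
of~$k$.

To measure how far it can reach, Ballard, Duncan, Lamarche and
McFaddin~\cite{BDLM} attached to an algebraic group $G$ the set
\[
\Zhe(k,G) := \bigcap_A \ker\left(H^1(k,G) \to H^1(k,\Aut(A))\right),
\]
with $A$ ranging over the separable $k$-algebras on which $G$ acts.
Its elements are the torsors that no separable algebra can tell from the
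trivial one.
Their main theorem computes this set by means of the coflasque
resolutions of Colliot-Th\'el\`ene~\cite{CT}.
Our aim is to give it a simpler proof.

\begin{theoremintro}[{\cite[Theorem 1]{BDLM}}]
\label{thm:main}
Suppose $k$ is any field and
\[
1 \to P \to C \to G \to 1
\]
is an exact sequence of connected reductive $k$-groups in which $P$ is a
quasi-trivial torus, the derived group $C^{ss}$ is simply connected, and
the torus $C/C^{ss}$ is coflasque.
Then $\Zhe(k,G)$ is the image of $H^1(k,C) \to H^1(k,G)$.
\end{theoremintro}

The full form of the result, \cite[Theorem 3.5]{BDLM}, adds three
descriptions of $\Zhe(k,G)$ by cohomological invariants, and says that
one algebra, or one invariant, is enough to cut it out.
All of this is proved in Theorem~\ref{thm:full}.

\subsection{Cohomological invariants}

The harder half of the theorem is that every normalized invariant
$\alpha\colon H^1(-,C) \to \Br(-)$ is zero.
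In \cite{BDLM} this is deduced from the vanishing of $\Pic(C)$ and the
theorem of Blinstein and Merkurjev \cite[Theorem 2.4]{BM}, which
identifies the group of such invariants with the Picard group.
That theorem rests in turn on versal torsors, on the fact that an
invariant is determined by its value at a versal torsor, on the behavior
of Picard groups under field extension, and on Sansuc's exact sequence
for a torsor \cite[Proposition 6.10]{Sansuc}.
Lourdeaux~\cite{Lourdeaux} has another proof, using \'etale cohomology
of simplicial schemes, and the appendix of \cite{BDLM} has one using
gerbes.

We use none of these results.
Given a $C$-torsor $Y$ over $k$, the class $\alpha(Y)$ dies over $k(Y)$
because $Y$ does.
It is therefore enough to see that $\Br(k) \to \Br(k(Y))$ is injective.
This can be read from the exact sequence of Galois modules
\[
0 \to \widehat{C} \to \kb(Y)^\times/\kb^\times \to \Div(\overline{Y})
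\to 0,
\]
whose outer terms have trivial $H^1$.
Remark~\ref{rem:history} describes the antecedents of this argument.

The other half of the theorem asks for an algebra that detects the
torsors which do not lift to $C$.
As in \cite{BDLM}, it comes from weight spaces in the regular
representation.
We write it down in one step, without the pushouts and adjunction
diagrams used there.

\medskip

Section~\ref{sec:coflasque} fixes definitions and collects standard
facts, and Section~\ref{sec:invariants} contains the proof.
Besides textbook material and the existence of coflasque resolutions, it
uses two known facts: the description of units and divisors on
$\overline{C}$, and the structure of special tori.
Both have short proofs, which are included in the Appendix.

\subsection*{Notation and Conventions}

We fix a field $k$, of any characteristic, and a separable closure
$\kb$, and put $\Gamma = \operatorname{Gal}(\kb/k)$.
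All $\Gamma$-modules are discrete.
If $X$ is a geometrically integral $k$-variety and $F/k$ is a separable
algebraic extension, then $F(X) = F \otimes_k k(X)$ is the function
field of $X_F$; we abbreviate $X_{\kb}$ to $\overline{X}$.
Reductive groups are smooth and connected, and groups act on their
torsors from the right.
The derived group of $G$ is $G^{ss}$, and $\widehat{G}$ is the
$\Gamma$-module of characters of $\overline{G}$.
The kernel of a map of pointed sets is the fiber over the base point.
Our references are \cite{Serre,KMRT} for Galois cohomology and
\cite{Milne} for algebraic groups.
Results of \cite{BDLM} are numbered as in its arXiv version.

\section{Coflasque resolutions}
\label{sec:coflasque}

\subsection{Preliminaries on Galois modules}

Since groups of divisors will appear, we do not ask modules to be
finitely generated.

\begin{definition}
A $\Gamma$-module $M$ is \emph{permutation} if it has a $\Gamma$-stable
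$\Z$-basis.
It is \emph{coflasque} if $H^1(\Gamma',M)$ vanishes whenever $\Gamma'$
is an open subgroup of $\Gamma$.
\end{definition}

\begin{lemma}
\label{lem:split}
An exact sequence $0 \to L \to M \to D \to 0$ of $\Gamma$-modules with
$L$ coflasque and $D$ permutation is split, and $M$ is coflasque.
\end{lemma}

\begin{proof}
A basis vector of $D$ with stabilizer $\Gamma'$ lifts to $M^{\Gamma'}$,
because $H^1(\Gamma',L)=0$.
Lifting one vector from each orbit defines a splitting.
Under any open subgroup $\Gamma'$, the module $D$ is a direct sum of
modules $\Z[\Gamma'/\Gamma'']$, and Shapiro's Lemma gives
$H^1(\Gamma',\Z[\Gamma'/\Gamma'']) = \Hom_{\mathrm{cont}}(\Gamma'',\Z)=0$.
Hence $D$ is coflasque, and so is $M \cong L \oplus D$.
\end{proof}

\subsection{Preliminaries on tori and algebras}

For a finite-dimensional $k$-algebra $A$, let $\GL_1(A)$ be the
$k$-group $R \mapsto (A \otimes_k R)^\times$.
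A torus is \emph{quasi-trivial} if its character module is permutation.
Equivalently, it is $\GL_1(E)$ for an \'etale algebra
$E = F_1 \times \cdots \times F_r$, where the $F_i$ are finite separable
field extensions of $k$.
Shapiro's Lemma gives an identification
\begin{equation}
\label{eq:shapiro}
H^2(K,\GL_1(E)) = \Br(E \otimes_k K),
\end{equation}
natural in the field extension $K/k$.

A torus $S$ is \emph{special} if $H^1(K,S)=0$ for all $K/k$.
Quasi-trivial tori are special by Hilbert~90.
The following partial converse is due to Colliot-Th\'el\`ene
(see \cite{Huruguen} and \cite[Proposition 7.4]{CTS}).

\begin{lemma}
\label{lem:special}
Every special torus is a direct factor of a quasi-trivial torus.
\end{lemma}

\begin{proof}
A proof is given in Section~\ref{app:special}.
\end{proof}

Now let $A$ be a separable algebra with center $E$, and let
$\PGL_1(A) \subseteq \Aut(A)$ be the $k$-group of $E$-algebra
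automorphisms.
By Skolem--Noether \cite[\S 23]{KMRT} there is a central extension
\begin{equation}
\label{eq:SN}
1 \to \GL_1(E) \to \GL_1(A) \to \PGL_1(A) \to 1.
\end{equation}
If a connected group $G$ acts on $A$, then it fixes $E$, since $\Aut(E)$
is finite \'etale.
The connecting map of \eqref{eq:SN} thus yields maps of pointed sets
\[
\partial_A \colon H^1(K,G) \to H^1(K,\PGL_1(A)) \to \Br(E \otimes_k K),
\]
natural in $K$.
Kernels of such maps will always be taken at $K=k$.
We put
\[
N_A := \ker\left(H^1(k,G) \to H^1(k,\Aut(A))\right).
\]

\begin{lemma}
\label{lem:kernels}
We have $\ker \partial_A \subseteq N_A$, with equality if $A$ is a
product of matrix algebras over fields.
\end{lemma}

\begin{proof}
Let $B$ be the twist of the $E$-algebra $A$ by $\xi \in H^1(k,G)$.
Then $\xi \in N_A$ if and only if $B \cong A$ as $k$-algebras.
Since $H^1(k,\GL_1(A))$ is trivial by Hilbert~90 \cite[(29.2)]{KMRT},
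we have $\partial_A(\xi)=0$ if and only if $\xi$ becomes trivial in
$H^1(k,\PGL_1(A))$, that is, $B \cong A$ as $E$-algebras.
This proves the inclusion.

If $A = \prod M_{n_i}(F_i)$, then $B = \prod B_i$ with $B_i$ central
simple of degree $n_i$ over $F_i$.
An isomorphism of $k$-algebras $B \cong A$ makes each $B_i$ a matrix
algebra over a field, necessarily its center.
Thus $B_i \cong M_{n_i}(F_i)$ over $F_i$, and $B \cong A$ over $E$.
\end{proof}

\begin{remark}
The two notions of isomorphism differ in general.
The algebras $M_2(\R) \times \mathbb{H}$ and
$\mathbb{H} \times M_2(\R)$ are isomorphic over $\R$ but not over
$\R \times \R$.
So the map $H^1(k,\PGL_1(A)) \to H^1(k,\Aut(A))$ need not be injective,
although this is asserted in the proof of \cite[Theorem 1]{BDLM}.
Lemma~\ref{lem:kernels} is all that is needed there.
\end{remark}

\subsection{Coflasque resolutions of algebraic groups}

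\begin{definition}
A reductive group $C$ is \emph{coflasque} if $C^{ss}$ is simply
connected and $\widehat{C}$, the character module of the torus
$C/C^{ss}$, is coflasque.
An exact sequence
\begin{equation}
\label{eq:resolution}
1 \to P \to C \to G \to 1
\end{equation}
with $C$ coflasque and $P$ a quasi-trivial torus is a
\emph{coflasque resolution} of $G$.
\end{definition}

Every reductive group has a coflasque resolution
\cite[Proposition 4.1]{CT}.
Being a normal torus in a connected group, $P$ is central.
Hence there is a connecting map $\partial\colon H^1(k,G) \to H^2(k,P)$,
and by \cite[I.5.7]{Serre}
\begin{equation}
\label{eq:image}
\ker \partial = \im\left(H^1(k,C) \to H^1(k,G)\right).
\end{equation}

Simple connectedness will be used through the next lemma, whose two
assertions go back to Rosenlicht~\cite{Rosenlicht} and to Fossum and
Iversen~\cite{FI}, respectively.

\begin{lemma}
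\label{lem:units}
Let $C$ be a reductive group with $C^{ss}$ simply connected.
Every unit in $\kb[C]$ is a constant multiple of a character, and every
divisor on $\overline{C}$ is principal.
\end{lemma}

\begin{proof}
A proof is given in Section~\ref{app:units}.
\end{proof}

\section{Cohomological Invariants}
\label{sec:invariants}

Let $S$ be a torus.
A \emph{normalized invariant} of $G$ with values in $H^2(-,S)$ is a
family of maps $\alpha\colon H^1(K,G) \to H^2(K,S)$, natural in the
field extension $K/k$, that send the trivial torsor to $0$.
A torsor $X$ under a reductive group $G$ is smooth and geometrically
integral, and its generic point trivializes it over $k(X)$.
Therefore
\begin{equation}
\label{eq:dies}
\alpha(X) \in \ker\left(H^2(k,S) \to H^2(k(X),S)\right)
\end{equation}
for every normalized invariant $\alpha$.
The main step of our proof controls this kernel.

\begin{proposition}
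\label{prop:injective}
If $Y$ is a torsor over $k$ under a coflasque reductive group $C$, then
$\Br(k) \to \Br(k(Y))$ is injective.
\end{proposition}

\begin{proof}
A point of $Y(\kb)$ identifies $\overline{Y}$ with $\overline{C}$,
compatibly with right translations.
By Lemma~\ref{lem:units}, each unit $u \in \kb[Y]^\times$ then satisfies
\[
u(yc) = u(y)\,\chi_u(c) \quad \text{on } \overline{Y} \times \overline{C}
\]
for a unique character $\chi_u$, and $u \mapsto \chi_u$ is an
isomorphism $\kb[Y]^\times/\kb^\times \cong \widehat{C}$.
It is $\Gamma$-equivariant, because the displayed identity involves only
the action of $C$ on $Y$, which is defined over $k$.
By the same lemma every divisor on $\overline{Y}$ is principal, so we
have an exact sequence of $\Gamma$-modules
\begin{equation}
\label{eq:divisors}
0 \to \widehat{C} \to \kb(Y)^\times/\kb^\times \xrightarrow{\dv}
\Div(\overline{Y}) \to 0.
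\end{equation}
The prime divisors form a $\Gamma$-stable basis of $\Div(\overline{Y})$.
Thus Lemma~\ref{lem:split} shows that the first term vanishes in the
exact sequence
\[
H^1(\Gamma,\kb(Y)^\times/\kb^\times) \to H^2(\Gamma,\kb^\times)
\to H^2(\Gamma,\kb(Y)^\times).
\]
The second term is $\Br(k)$.
The third is the subgroup of $\Br(k(Y))$ split by the Galois extension
$\kb(Y)/k(Y)$, and the map between them is extension of scalars.
\end{proof}

\begin{remark}
\label{rem:history}
We do not claim the statement of Proposition~\ref{prop:injective} as
new.
It also follows from Sansuc's sequence \cite[Proposition 6.10]{Sansuc}
and the vanishing of $\Pic(C)$.
For semisimple simply connected groups in characteristic $0$ it appears
in work of Borovoi, Colliot-Th\'el\`ene and Skorobogatov
\cite[Lemmas 2.1(iii) and 2.2(viii)]{BCS}.
The use of $\kb(Y)^\times/\kb^\times$ comes from the theory of the
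elementary obstruction of Colliot-Th\'el\`ene and Sansuc, which is
reviewed there, and \eqref{eq:divisors} is the function field version of
a sequence in the proof of \cite[Proposition 1.6]{CT}.

Observation \eqref{eq:dies} is a step in the proof of
\cite[Theorem 2.4]{BM}, where it is applied to a versal torsor in order
to classify all invariants.
The saving here comes from applying it to the given torsor over $k$,
after which there is nothing to specialize or to classify.
\end{remark}

\subsection{From Function Fields to Separable Algebras}

We now state the theorem in full.
Theorem~\ref{thm:main} is the equality of (a) and (e).
The sets (a)--(e) are those of \cite[Theorem 3.5]{BDLM}, and we add (f)
because the proof passes through it.

\begin{theorem}
\label{thm:full}
For a reductive group $G$ over $k$ and any coflasque resolution
\eqref{eq:resolution}, the following subsets of $H^1(k,G)$ coincide:
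\begin{enumerate}
\item $\Zhe(k,G) = \bigcap_A N_A$, taken over the separable algebras $A$
on which $G$ acts;
\item $\bigcap \ker \alpha$, taken over the \'etale algebras $E$ and the
normalized invariants $\alpha$ with values in $\Br(E \otimes_k -)$;
\item $\bigcap \ker \alpha$, taken over the quasi-trivial tori $S$ and
the normalized invariants $\alpha$ with values in $H^2(-,S)$;
\item the same intersection, taken over all special tori $S$;
\item the image of $H^1(k,C) \to H^1(k,G)$;
\item the classes of torsors $X$ such that $\Br(F) \to \Br(F(X))$ is
injective for every finite separable field extension $F/k$.
\end{enumerate}
Each of the intersections \textup{(a)--(d)} is equal to one of its terms.
\end{theorem}

We first construct the algebra that realizes (a), by a shorter version
of \cite[Lemma 3.9]{BDLM}.

\begin{lemma}
\label{lem:algebra}
There is an action of $G$ on a separable algebra of the form
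$A = \prod M_{n_i}(F_i)$, with each $F_i$ a field, such that
$\ker \partial_A = \ker \partial$.
\end{lemma}

\begin{proof}
If $P=1$, take $A=k$.
Otherwise write $P = \GL_1(E)$ with $E = \prod F_i$.
The projection $E \to F_i$ induces homomorphisms
$(E \otimes_k R)^\times \to R^\times$ for all commutative
$F_i$-algebras $R$, that is, a character $\chi_i$ of $P_{F_i}$.

Restriction of functions $F_i[C] \to F_i[P]$ is a surjection of
representations of the torus $P_{F_i}$, acting by right translation, so
it is surjective on weight spaces.
As $\chi_i \in F_i[P]$ has weight $\chi_i$, the $\chi_i$-weight space of
$F_i[C]$ is nonzero.
It is stable under $C_{F_i}$ because $P$ is central, and hence contains
a nonzero finite-dimensional representation
$\rho_i \colon C_{F_i} \to \GL_{n_i,F_i}$.

Put $A = \prod M_{n_i}(F_i)$, and define $\rho\colon C \to \GL_1(A)$ on
points in a commutative $k$-algebra $R$ by
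\[
C(R) \to \prod C(F_i \otimes_k R) \xrightarrow{(\rho_i)}
\prod \GL_{n_i}(F_i \otimes_k R) = (A \otimes_k R)^\times.
\]
Since $P_{F_i}$ acts in $\rho_i$ by the scalar $\chi_i$, the restriction
of $\rho$ to $P$ is the inclusion of the center $\GL_1(E)$.
Thus $\rho$ induces an action $G \to \PGL_1(A)$ and a morphism from
\eqref{eq:resolution} to \eqref{eq:SN} that is the identity on $P$.
By naturality of connecting maps, $\partial_A = \partial$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:full} and~\ref{thm:main}]
We prove a cycle of inclusions.

(e) $\subseteq$ (f).
If $X$ is induced from a $C$-torsor $Y$, then the surjection $Y \to X$
gives $F(X) \subseteq F(Y)$ for each finite separable $F/k$.
The group $C_F$ is coflasque, so
$\Br(F) \to \Br(F(X)) \to \Br(F(Y))$ is injective by
Proposition~\ref{prop:injective}.
Hence the first arrow is injective.

(f) $\subseteq$ (d).
For $X$ in (f), the map $H^2(k,S) \to H^2(k(X),S)$ is injective when $S$
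is quasi-trivial by \eqref{eq:shapiro}, and then when $S$ is special by
Lemma~\ref{lem:special}.
By \eqref{eq:dies}, every normalized invariant with values in $H^2(-,S)$
vanishes on $X$.

(d) $\subseteq$ (c) $=$ (b).
Quasi-trivial tori are special, and the equality is \eqref{eq:shapiro}.

(b) $\subseteq$ (a).
Each $\partial_A$ is one of the invariants in (b), and
$\ker \partial_A \subseteq N_A$ by Lemma~\ref{lem:kernels}.

(a) $\subseteq$ (e).
For the algebra $A$ of Lemma~\ref{lem:algebra}, we obtain from
Lemma~\ref{lem:kernels} and \eqref{eq:image} that
\[
\Zhe(k,G) \subseteq N_A = \ker \partial_A = \ker \partial
= \im\left(H^1(k,C) \to H^1(k,G)\right).
\]

The six sets therefore agree.
The last display also shows that they equal $N_A$, which is a term of
(a), and $\ker \partial_A$, which is a term of (b), (c) and (d).
\end{proof}

\begin{remark}
For Theorem~\ref{thm:main} alone, even the Appendix can be dispensed
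with.
The proof of (a) $\subseteq$ (e) did not use it, and (e) $\subseteq$ (a)
may be seen as follows.
Given an action of $G$ on $A$, pull \eqref{eq:SN} back to a central
extension $1 \to Q \to H \to C \to 1$, where $Q = \GL_1(E)$.
Then $H$ is reductive and $H^{ss} \to C^{ss}$ is a central isogeny,
hence an isomorphism.
It follows that $1 \to Q \to H/H^{ss} \to C/C^{ss} \to 1$ is an exact
sequence of tori.
It splits, by Lemma~\ref{lem:split} applied to characters.
The kernel of the resulting retraction $H \to Q$ maps isomorphically
onto $C$, so $C \to \PGL_1(A)$ lifts to $\GL_1(A)$.
By Hilbert~90, the image of $H^1(k,C)$ lies in $N_A$.
This lifting is a case of \cite[Proposition 2.14]{BDLM}, proved here by
the method of \cite[Proposition 2.16]{BDLM}.
\end{remark}

\appendix
\section{Two classical facts}

This appendix proves Lemmas~\ref{lem:units} and~\ref{lem:special}.
The first argument is the standard computation with the big cell, and
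the second uses the coflasque resolutions of lattices of
Colliot-Th\'el\`ene and Sansuc \cite[Lemma 0.6]{CTS}.

\subsection{Units and divisors}
\label{app:units}

\begin{proof}[Proof of Lemma~\ref{lem:units}]
We may assume $k = \kb$, so that $C$ is split.
Choose opposite Borel subgroups $B=TU$ and $TU^-$, with simple coroots
$a_i^\vee$ and simple reflections $s_i$.
By the Bruhat decomposition, $C$ is the disjoint union of the
$(U^- \times B)$-orbits $U^-wB$, where $w$ runs over the Weyl group, and
the codimension of $U^-wB$ is the length of $w$.
The open orbit $\Omega \cong U^- \times T \times U$ is the product of a
split torus and an affine space.
So $k[\Omega]$ is factorial, and its units are the constant multiples of
the functions $f_\lambda(u^-tu) = \lambda(t)$ for
$\lambda \in \widehat{T}$.
The prime divisors outside $\Omega$ are the closures $D_i$ of the orbits
$U^-s_iB$.
The boundary of an orbit consists of orbits of smaller dimension, so
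$D_j$ does not meet $U^-s_iB$ when $j \neq i$.

Let $\varphi_i \colon \SL_2 \to C$ be the homomorphism attached to the
$i$th simple root, and let $x$ be the upper left entry on $\SL_2$.
Gaussian elimination shows that $\varphi_i$ maps $\{x \neq 0\}$ into
$\Omega$, with
$f_\lambda \circ \varphi_i = x^{\langle \lambda, a_i^\vee \rangle}$, and
maps the prime divisor $\dv(x)$ into $s_iB$.
Hence $\varphi_i^*D_j = 0$ for $j \neq i$, while
$\varphi_i^*D_i = m_i \dv(x)$ for some integer $m_i \geq 1$.
Pulling back $\dv(f_\lambda)$ gives
\begin{equation}
\label{eq:orders}
m_i \ord_{D_i}(f_\lambda) = \langle \lambda, a_i^\vee \rangle.
\end{equation}

As $C^{ss}$ is simply connected, the $a_i^\vee$ form a basis of the
cocharacters of the subtorus $T' = T \cap C^{ss}$ of $T$.
So there are $\omega_j \in \widehat{T}$ with
$\langle \omega_j, a_i^\vee \rangle = \delta_{ij}$, and
\eqref{eq:orders} forces $m_j=1$ and $\dv(f_{\omega_j}) = D_j$.
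Since $k[\Omega]$ is factorial, every divisor is linearly equivalent to
a combination of the $D_j$, and is therefore principal.

Finally, a unit on $C$ is a constant multiple of some $f_\lambda$ with
$\dv(f_\lambda)=0$.
By \eqref{eq:orders}, $\lambda$ is trivial on $T'$.
It thus extends to a character of $C$ through $C/C^{ss} \cong T/T'$, and
this character agrees with $f_\lambda$ on $\Omega$.
\end{proof}

\subsection{Special tori}
\label{app:special}

\begin{proof}[Proof of Lemma~\ref{lem:special}]
Let $S$ be a special torus.
Define a quasi-trivial torus $Q$ and a map
\[
\widehat{Q} := \bigoplus_{\Gamma'} \Z[\Gamma/\Gamma'] \otimes
\widehat{S}^{\,\Gamma'} \to \widehat{S},
\qquad \gamma\Gamma' \otimes m \mapsto \gamma m,
\]
where $\Gamma$ acts on the first tensor factor and $\Gamma'$ runs over
the finitely many subgroups containing the kernel of the action on
$\widehat{S}$.
This map is surjective on the invariants of every open subgroup, and
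$\widehat{Q}$ is coflasque, so its kernel is coflasque.
Dually, we have an exact sequence $1 \to S \to Q \to T \to 1$ with $T$ a
coflasque torus.

Since $H^1(k(T),S)=0$, the generic point of $T$ lifts to
$Q(k(T)) = \Hom_\Gamma(\widehat{Q},\kb(T)^\times)$.
In other words, the inclusion $\widehat{T} \to \kb(T)^\times$ extends
equivariantly to $\widehat{Q}$.
By Lemma~\ref{lem:split}, the sequence \eqref{eq:divisors} for $Y=C=T$
splits.
The composite
\[
\widehat{Q} \to \kb(T)^\times/\kb^\times \to \widehat{T}
\]
is then an equivariant retraction onto $\widehat{T}$, and so
$Q \cong S \times T$.
\end{proof}

\end{document}
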